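\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ot}{\otimes}
\newcommand{\ul}{\underline}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Oo}{\mathcal O}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title{Descent of Flatness along Integral Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Ohi and Andr\'e, flatness descends along every integral
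extension of a noetherian ring. We show that this is false for normal domains
in general. It fails for coherent local factorial domains of dimension two,
in positive and in mixed characteristic, for normal local domains of
dimension one, and for perfect normal domains. In each case a non-flat
torsion-free module becomes free over the integral closure in a Galois
extension. We also prove that an extension of algebras over a field is pure
if and only if its countable tensor power descends flatness.
\end{abstract}

\maketitle

\section*{Introduction}

Grothendieck's theorem that flatness can be tested after a faithfully flat
extension of scalars has been extended to several classes of non-flat
homomorphisms. Olivier \cite{Ol} proved it for pure homomorphisms, which are
also exactly the effective descent morphisms for modules (see \cite{Me}).
Ferrand \cite{Fe} showed that purity can be dispensed with for finite
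injective homomorphisms; see also \cite[II, \S 1]{RG}. Raynaud and Gruson
then asked whether \emph{finite} can be replaced by \emph{integral}, when
the base ring is noetherian \cite[II, 1.4.3]{RG}. This turned out to be a
deep question. Ohi \cite{Oh} proved that a positive answer is equivalent to
Hochster's direct summand conjecture, and it was therefore obtained only
when Andr\'e \cite{An} settled that conjecture.

Much less is known for non-noetherian base rings. Some hypothesis is needed.
Lazard \cite{La} constructed a non-surjective epimorphism of
zero-dimensional local rings, and this yields an integral extension
$A\subsetneq B$ with $(B/A)\ot_AB=0$. His example is built out of nilpotent
elements. On the other hand, descent holds for every integral extension of
a Pr\"ufer domain, or of a normal domain containing $\QQ$, with no
finiteness assumption. One is thus led to the following form of the question
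of Raynaud and Gruson.
\begin{quote}
Does flatness descend along every integral extension of a normal domain $A$?
Does it at least when $A$ is a Krull domain, or coherent, or of finite
dimension, or perfect?
\end{quote}
We know of no earlier counterexample with $A$ normal.

In this paper we answer these questions in the negative. In
Theorem~\ref{th:ufd} the ring $A$ is a coherent local factorial domain of
dimension two, of positive or mixed characteristic. This dimension is the
least possible for a Krull domain. In Theorem~\ref{th:one} it is a normal
local domain of dimension one, and in Theorem~\ref{th:perfect} it is a
perfect normal domain. In characteristic $p$, the extension of our factorial
domain can even be chosen to be a regular local ring. It follows as well
that Herzog's Frobenius criterion for finite homological dimension does not
extend to arbitrary modules over coherent rings. We do not obtain a
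characterization of the rings over which descent holds.

The method is to accumulate infinitely many failures of purity in a single
module. The direct limit that we use for this is a variant of the one in
Bass's work on $T$--nilpotence \cite{Ba}. Infinite families of
$p$--independent constants are familiar from Nagata's examples \cite{Na}.
The replacement of a $p$--th root by the root of a separable polynomial is a
standard device in the study of plus closure, see \cite{Si}. Tensor products
of many copies of a ring homomorphism were used by Zelich \cite{Ze} for a
different descent problem.

All rings are commutative and unital, and local rings are not assumed to be
noetherian. The letter $p$ always denotes a prime number.

\section{Basic definitions and conventions}

\begin{definition}
Let $f:A\to B$ be a ring homomorphism. We say that $f$
\begin{enumerate}[(i)]
\item \emph{descends flatness} if an $A$--module $M$ is flat whenever
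$M\ot_AB$ is a flat $B$--module;
\item \emph{descends nullity} if $M\ot_AB=0$ implies $M=0$;
\item is \emph{pure} if $M\to M\ot_AB$ is injective for all $A$--modules $M$.
\end{enumerate}
\end{definition}

Pure homomorphisms descend flatness \cite{Ol}. If a composite
$A\to B\to B'$ has one of the three properties, then so has $A\to B$. Hence
a counterexample to descent remains one when $B$ is enlarged.

We write $\fd_AN$ for the flat dimension of $N$. For $j\geq1$, a
\emph{$j$--th syzygy} is a module $M$ that fits into an exact sequence
$0\to M\to F_{j-1}\to\cdots\to F_0$ with all $F_i$ free. Over a domain, such
a module is torsion-free. If an ideal $I$ is generated by a regular sequence
of length $r$, then the Koszul complex gives
\begin{equation}\label{eq:koszul}
\Tor_r^A(A/I,N)\cong\{n\in N\mid In=0\}.
\end{equation}

\begin{lemma}\label{le:null}
An injective homomorphism that descends flatness descends nullity.
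\end{lemma}

\begin{proof}
If $M\ot_AB=0$, then $M$ is flat. Therefore $M\to M\ot_AB$ is injective.
\end{proof}

The following two positive cases are well known. They show where
counterexamples have to be looked for.

\begin{proposition}\label{pr:positive}
Let $A$ be a Pr\"ufer domain, or a normal domain containing $\QQ$. Then
every integral extension $A\subseteq B$ is pure, and so descends flatness.
\end{proposition}

\begin{proof}
Dividing $B$ by a prime ideal that lies over $0$, we may assume that $B$ is
a domain. If $A$ is Pr\"ufer, then $B$ is flat because it is torsion-free,
and it is faithfully flat by lying over. In the second case put $F=\Frac A$.
The element $[L:F]^{-1}\operatorname{Tr}_{L/F}(b)$ does not depend on the
finite extension $L$ of $F$ containing $b\in B$, and it lies in $A$ by
normality. This defines an $A$--linear retraction $B\to A$.
\end{proof}

A Krull domain of dimension at most one is a Dedekind domain or a field, so
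it is covered by Proposition~\ref{pr:positive}.

\section{Null modules}

Throughout this section, $A\to B$ is a ring homomorphism.

\begin{definition}
An $A$--module $N$ is called \emph{$B$--null} if $\Tor_i^A(N,B)=0$ for all
$i\geq0$.
\end{definition}

Consider ideals $I_1\subseteq I_2\subseteq\cdots$ and elements
$z_1,z_2,\ldots$ of $A$. Their \emph{telescope} is the direct limit of the
sequence
\[
A\xrightarrow{\ z_1\ }A/I_1\xrightarrow{\ z_2\ }A/I_2
\xrightarrow{\ z_3\ }A/I_3\longrightarrow\cdots ,
\]
in which every map is induced by multiplication by the indicated element.

\begin{lemma}\label{le:telescope}
Suppose that, for every $n\geq1$, the image of $z_n$ lies in $I_nB$ and
$z_1\cdots z_n\notin I_n$. Then the telescope $N$ is $B$--null, and the
image of $1\in A$ in $N$ is non-zero.
\end{lemma}

\begin{proof}
The image of $1$ in $A/I_n$ is the class of $z_1\cdots z_n$, which gives the
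second statement. The $B$--module $\Tor_i^A(A/I_n,B)$ is annihilated by
$I_n$, hence by $I_nB$, and in particular by $z_n$. The $n$--th transition
map is a projection followed by multiplication by $z_n$ on $A/I_n$.
Therefore it induces zero on $\Tor_i^A(-,B)$, and this functor commutes with
direct limits.
\end{proof}

Null modules produce torsion-free counterexamples, as we now show.

\begin{proposition}\label{pr:syzygy}
Let $N$ be a $B$--null module.
\begin{enumerate}[(i)]
\item $N$ is $B'$--null for every $B$--algebra $B'$.
\item For every $j\geq1$ there is a $j$--th syzygy $M$ such that $M\ot_AB$
is free and $\fd_AN\leq j+\fd_AM$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a free resolution $F_\bullet$ of $N$. The complex $F_\bullet\ot_AB$ is
exact, bounded on the right and consists of free modules, so it is
contractible.

$\ul{(i)}$. A contractible complex stays contractible after applying
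$-\ot_BB'$.

$\ul{(ii)}$. The cokernel $M_0$ of $F_{j+1}\to F_j$ is a $j$--th syzygy with
$\fd_AN\leq j+\fd_AM_0$. By contractibility, $M_0\ot_AB$ is a direct summand
of $F_j\ot_AB$. Put $M=M_0\oplus F_j^{(\mathbb N)}$. This is again a
$j$--th syzygy, and $M\ot_AB$ is free by Eilenberg's swindle.
\end{proof}

\begin{corollary}\label{co:normal}
Let $A\subseteq B$ be an integral extension of domains, with $A$ normal. If
there is a non-zero $B$--null module, then there is a torsion-free
$A$--module $M$ which is not flat and for which $M\ot_AB$ is free.
\end{corollary}

\begin{proof}
Let $N\neq0$ be $B$--null. From $0\to A\to B\to B/A\to0$ we get
$\Tor_1^A(N,B/A)\cong N$. By normality $B\cap\Frac A=A$, so that $B/A$ is
torsion-free and embeds in the flat module $L=(B/A)\ot_A\Frac A$. Thus
\[
\Tor_2^A\bigl(N,L/(B/A)\bigr)\cong\Tor_1^A(N,B/A)\neq0,
\]
and $\fd_AN\geq2$. Now apply Proposition~\ref{pr:syzygy} with $j=1$.
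\end{proof}

For an algebra $A$ over a field $k$, let $A^\infty$ be the direct limit of
the tensor powers $A^{\ot n}$ over $k$ along the maps $a\mapsto a\ot1$. The
next theorem is a converse to Olivier's. It shows that descent of flatness
for a non-pure extension, such as in Ferrand's theorem, never survives
infinite tensor powers.

\begin{theorem}\label{th:power}
Let $f:A\to B$ be an injective homomorphism of algebras over a field $k$.
The following statements are equivalent.
\begin{enumerate}[(i)]
\item $f$ is pure;
\item $f^\infty:A^\infty\to B^\infty$ descends flatness;
\item $f^\infty$ descends nullity.
\end{enumerate}
\end{theorem}

\begin{proof}
Denote by $A^{>n}$ the tensor product of the factors of $A^\infty$ after
the $n$--th.

$\ul{(i)\Rightarrow(ii)}$. The map $A^\infty\to B^{\ot n}\ot A^{>n}$ is a
composite of base changes of $f$, hence is pure. So is the direct limit
$f^\infty$ of these maps.

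$\ul{(ii)\Rightarrow(iii)}$. Since $k$ is a field, $f^\infty$ is injective,
and Lemma~\ref{le:null} applies.

$\ul{(iii)\Rightarrow(i)}$. Suppose that $\ell$ is a non-zero element of an
$A$--module $L$, and that $\ell\ot1=0$ in $L\ot_AB$. Consider the
$A^\infty$--modules $N_n=L^{\ot n}\ot A^{>n}$. Define $N_{n-1}\to N_n$ by
applying $a\mapsto a\ell$ to the $n$--th factor. The direct limit $N$ is
non-zero, because $\ell^{\ot n}\ot1\neq0$ for all $n$. After extension of
scalars to $B^\infty$, the map on the $n$--th factor becomes
$B\to L\ot_AB$, $b\mapsto\ell\ot b$, which is zero. Therefore
$N\ot_{A^\infty}B^\infty=0$.
\end{proof}

\section{Failure of descent over normal domains}

Infinite tensor powers usually have infinite Krull dimension. In this
section we obtain the same effect in dimensions two and one, by adjoining
roots in place of new tensor factors.

\subsection{Root towers}

Let $(R,\mm,\kappa)$ be a (noetherian) regular local ring. Fix $e\geq2$ and
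elements $f_0,f_1,\ldots$ of $\mm^2$. We call
\begin{equation}\label{eq:tower}
A=R[Z_0,Z_1,\ldots]/(Z_i^e-f_i\mid i\geq0)
\end{equation}
a \emph{root tower} over $R$. We write $z_i$ for the class of $Z_i$, and
$A_n=R[z_0,\ldots,z_n]$. The monomials in the $z_i$ with all exponents less
than $e$ form an $R$--basis of $A$. In the same way, $A$ is free over every
$A_n$.

\begin{proposition}\label{pr:tower}
A root tower $A$ is a coherent local ring of the same dimension as $R$.
If $B$ is an $A$--algebra such that the image of every $z_i$ lies in
$\mm B$, then there is a $B$--null $A$--module of infinite flat dimension.
\end{proposition}

\begin{proof}
The ring $A$ is an integral extension of $R$, and
$A/\mm A=\kappa[Z_0,Z_1,\ldots]/(Z_i^e)$ has only one prime ideal. Hence $A$
is local of dimension $\dim R$. A finitely generated ideal of $A$ is
extended from an ideal $J$ of some noetherian ring $A_n$. By flatness it is
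isomorphic to $J\ot_{A_n}A$, so it is finitely presented.

Put $I=\mm A+z_0A$, and let $N$ be the telescope of the ideals $I_n=I$ and
the elements $z_1,z_2,\ldots$. As $A/I=\kappa[Z_1,Z_2,\ldots]/(Z_i^e)$ and
$e\geq2$, no product $z_1\cdots z_n$ lies in $I$. By
Lemma~\ref{le:telescope}, $N$ is non-zero and $B$--null.

As a module over $A_0$, it is a non-zero direct sum of copies of the residue
field. Now $A_0$ is the quotient of the regular local ring
$R[Z_0]_{(\mm,Z_0)}$ by a non-zero element in the square of its maximal
ideal. So $A_0$ is not regular, and $\fd_{A_0}N=\infty$ by Serre's theorem.
Since $A$ is flat over $A_0$, we have $\fd_AN\geq\fd_{A_0}N$.
\end{proof}

The hypothesis on $B$ will be checked by means of the following computation.
Its condition on $p$ holds trivially in characteristic $p$.

\begin{lemma}\label{le:root}
Let $D\subseteq B$ be domains, with $B$ normal. Take $x,y,z,a,b\in D$ with
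\[
x\neq0,\qquad p\in x^{p-1}D,\qquad z^p=ax^p+by^p.
\]
If $T^p+x^pT-b$ has a root in $B$, then $z\in(x,y)B$.
\end{lemma}

\begin{proof}
Let $\beta\in B$ be a root, and put $\alpha=(z-\beta y)/x\in\Frac B$. For
$0<j<p$ we can write $\binom pjx^{p-j}=c_jx^p$ with $c_j\in D$. Expand the
left side of $(\alpha x+\beta y)^p=ax^p+by^p$, use $\beta^p-b=-x^p\beta$,
and divide by $x^p$. This gives
\[
\alpha^p+\sum_{j=1}^{p-1}c_j\beta^jy^j\alpha^{p-j}-y^p\beta-a=0.
\]
Hence $\alpha\in B$, and $z=\alpha x+\beta y$.
\end{proof}

The splitting field of any family of such polynomials is a Galois extension
of $\Frac D$. This is clear in characteristic zero, and in characteristic
$p$ the derivative of $T^p+x^pT-b$ is the non-zero constant $x^p$.

\subsection{Factorial domains of dimension two}\label{se:two}

Let $V$ be a discrete valuation ring with uniformizer $x$ and residue field
$k$ of characteristic $p$, such that $p\in x^{p-1}V$. One can take
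\[
V=\FF_p[x]_{(x)}\qquad\text{or}\qquad V=\ZZ_{(p)}[x]/(x^{p-1}-p).
\]
Choose indeterminates $y$ and $a_i,b_i$ for $i\geq0$, and put
\[
R=V[y,a_i,b_i\mid i\geq0]_{(x,y)}.
\]
The ring $V'=V[a_i,b_i\mid i\geq0]_{(x)}$ is a discrete valuation ring, and
$R=V'[y]_{(x,y)}$. Thus $R$ is a regular local ring of dimension two, with
maximal ideal $\mm=(x,y)$ and residue field $\kappa=k(a_i,b_i\mid i\geq0)$.
We consider the root tower
\begin{equation}\label{eq:A}
A=R[Z_0,Z_1,\ldots]/(Z_i^p-a_ix^p-b_iy^p\mid i\geq0).
\end{equation}

We need Nagata's criterion for factoriality. We recall the argument, since
our ring is not noetherian.

\begin{lemma}\label{le:nagata}
Let $x$ be a prime element of a domain $D$, with $\bigcap_nx^nD=0$. If
$D[1/x]$ is factorial, then so is $D$.
\end{lemma}

\begin{proof}
A prime element of $D[1/x]$ is associated to some $q\in D\setminus xD$.
Because $x$ is prime, $qD[1/x]\cap D=qD$, and so $q$ is prime in $D$. For
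the same reason, the units of $D[1/x]$ are the elements $ux^j$ with $u$ a
unit of $D$. Every non-zero element of $D$ is therefore of the form
$ux^jq_1\cdots q_r$. Here $j\geq0$, as $x$ does not divide $uq_1\cdots q_r$.
\end{proof}

\begin{proposition}\label{pr:factorial}
The ring \eqref{eq:A} is a factorial domain.
\end{proposition}

\begin{proof}
Since $A$ is free over $R$, the element $x$ is not a zero divisor and
$\bigcap_nx^nA=0$. After inverting $x$, the $i$--th relation can be solved
for $a_i$. Hence $A[1/x]$ is a localization of the polynomial ring
\[
(\Frac V)[y,b_i,Z_i\mid i\geq0].
\]
Consequently $A[1/x]$ is a factorial domain, and $A$ is a domain.

The ring $A/xA$ is free over $R/xR=\kappa[y]_{(y)}$, so it embeds in
$(A/xA)[1/y]$. With $W_i=Z_i/y$, the latter ring is
\[
\kappa(y)[W_0,W_1,\ldots]/(W_i^p-b_i\mid i\geq0).
\]
This is a non-zero localization of the domain $k[y,a_i,W_i\mid i\geq0]$.
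Therefore $x$ is prime in $A$, and Lemma~\ref{le:nagata} applies.
\end{proof}

The following theorem should be compared with the result of Ohi and Andr\'e.
The ring $A$ is a union of noetherian local rings along finite free
extensions, and still their theorem fails for it.

\begin{theorem}\label{th:ufd}
For every prime $p$, both in characteristic $p$ and in mixed characteristic
$(0,p)$, there exist a coherent local factorial domain $A$ of dimension two
and a Galois extension $E$ of $\Frac A$ such that the integral closure $B$
of $A$ in $E$ has the following properties.
\begin{enumerate}[(i)]
\item $A\to B$ is faithfully flat at every non-maximal prime of $A$.
\item There is a $B$--null $A$--module of infinite flat dimension.
\item For every $j\geq1$ there is a $j$--th syzygy $M$ of infinite flat
dimension such that $M\ot_AB$ is free.
\end{enumerate}
In particular, $A\to B$ descends neither flatness nor nullity.
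\end{theorem}

\begin{proof}
Take the ring \eqref{eq:A}, for either of the two choices of $V$. By
Propositions~\ref{pr:tower} and~\ref{pr:factorial}, it is a coherent local
factorial domain of dimension two. Let $E$ be the splitting field of the
polynomials $T^p+x^pT-b_i$, $i\geq0$.

$\ul{(i)}$. The localization of $A$ at a non-maximal prime is a field or a
discrete valuation ring, and $B$ is torsion-free and integral over $A$.

$\ul{(ii)}$. By Lemma~\ref{le:root}, every $z_i$ lies in $\mm B$. Now use
Proposition~\ref{pr:tower}.

$\ul{(iii)}$. This follows from (ii) and Proposition~\ref{pr:syzygy}.
\end{proof}

\subsection{Normal domains of dimension one}

To lower the dimension, we will alternate the adjunction of roots with
birational extensions that remove the non-maximal non-zero primes. In this
subsection, a \emph{surface ring} is a normal local domain of dimension two
which is essentially of finite type over $\FF_p$. Such a ring is countable,
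excellent and Cohen--Macaulay.

We use two classical theorems about a surface ring $(C,\mm)$. The first is
resolution of singularities \cite{Li}, together with embedded resolution of
curves on a regular surface \cite{St}. For $0\neq q\in\mm$, it provides a
proper birational morphism $Y\to\Spec C$ with $Y$ regular, such that
$\mm\Oo_Y$ is invertible and the divisor of $q$ has strict normal crossings
support. The second is the theorem on formal functions \cite[4.1.5]{EGA}.
Since $H^0(Y,\Oo_Y)=C$ by normality, it says that
\begin{equation}\label{eq:formal}
\widehat C\cong\varprojlim_nR_n,\qquad\text{where }
R_n=H^0(Y,\Oo_Y/\mm^n\Oo_Y).
\end{equation}

\begin{lemma}\label{le:modify}
Let $(C,\mm)$ be a surface ring, let $q,c\in\mm$ with $q\neq0$, and let
$e\geq1$. There is a surface ring $C'\subseteq\Frac C$ dominating $C$ such
that $c\in\sqrt{qC'}$, and such that there is a homomorphism of
$C$--algebras $C'\to C/\mm^e$.
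\end{lemma}

\begin{proof}
Choose $Y$ as above. We first find $d\geq1$ and a homomorphism of
$C$--algebras $R_d\to C/\mm^e$. By \eqref{eq:formal}, the kernels $K_n$ of
the maps $\widehat C\to R_n$ decrease and have zero intersection.
Chevalley's lemma gives an $n$ with $K_n\subseteq\mm^e\widehat C$. The rings
$R_n$ have finite length over $C$, so they satisfy the Mittag-Leffler
condition. Hence, for large $d$, the image of $R_d$ in $R_n$ is
$\widehat C/K_n$, and this ring maps to $C/\mm^e$.

Let $Y_0$ be the reduced closed fibre of $Y$. Let $\Gamma$ be the union of
the components of the divisor of $q$ that are not contained in $Y_0$. The
set $\Gamma\cap Y_0$ is finite. At each of its points $P$, there are regular
parameters $u,t$ of $\Oo_P=\Oo_{Y,P}$ that define $\Gamma$ and $Y_0$
respectively, and $\mm\Oo_P$ is generated by a power of $t$. Choose $m$ so
large that $t^m\in\mm^d\Oo_P$ for all these $P$. Put
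\[
D=\bigcap_{Q\in Y\setminus\Gamma}\Oo_{Y,Q}\ \cap
\bigcap_{P\in\Gamma\cap Y_0}\Oo_P[t^m/u]\ \subseteq\ \Frac C.
\]
The ring $\Oo_P[t^m/u]\cong\Oo_P[T]/(uT-t^m)$ is Cohen--Macaulay. It is
regular where $u$ or $t$ is invertible, and also at the prime $(u,t)$, where
$T$ is a unit. It is thus normal by Serre's criterion. Therefore $D$ is a
normal domain containing $C$.

We claim that $c^r/q\in D$ for large $r$. As $c$ vanishes on $Y_0$, this
function is regular on $Y\setminus\Gamma$ for large $r$. At a point $P$ as
above, $q$ is a unit times $u^it^j$ for some $i,j$, and $c\in t\Oo_P$. Hence
$c^r/q\in\Oo_P[t^m/u]$ as soon as $r\geq j+im$. This proves the claim.

Next we construct a homomorphism $\theta:D\to R_d$. Take $g\in D$. For each
$P\in\Gamma\cap Y_0$, write
\[
g=h_P+(t^m/u)g_P,\qquad h_P\in\Oo_P,\quad g_P\in\Oo_P[t^m/u].
\]
On a small neighbourhood $U_P$ of $P$, the function $h_P$ is regular, and
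$g-h_P$ is a section of $\mm^d\Oo_Y$ over $U_P\setminus\Gamma$. We may assume
that $U_P$ contains no other point of $\Gamma\cap Y_0$. The classes of $g$
on $Y\setminus\Gamma$ and of $h_P$ on $U_P$ then glue to a section
$\theta(g)$ of the sheaf $\Oo_Y/\mm^d\Oo_Y$, which is supported on $Y_0$. A
Cartier divisor on $Y$ has no embedded points, so $\theta(g)$ is determined
by its restriction to the dense open subset $Y_0\setminus\Gamma$. It follows
that $\theta$ is a homomorphism of $C$--algebras.

Let $C''$ be the normalization of $C[c^r/q]$. It is of finite type over $C$
by excellence, and it is contained in $D$. We obtain a homomorphism
\[
C''\subseteq D\xrightarrow{\ \theta\ }R_d\longrightarrow C/\mm^e.
\]
It extends to the localization $C'$ of $C''$ at the inverse image of
$\mm/\mm^e$. The normal local domain $C'$ dominates $C$, and has the same
fraction field and the same residue field. By the dimension formula
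\cite[Theorem 15.6]{Ma}, it has dimension two. Finally, $c^r\in qC'$.
\end{proof}

\begin{lemma}\label{le:adjoin}
Let $(C,\mm)$ be a surface ring with system of parameters $x,y$. For
indeterminates $a,b$, put
\[
C^\sharp=C[a,b]_{\mm C[a,b]},\qquad C^+=C^\sharp[Z]/(Z^p-ax^p-by^p),
\]
and let $z$ be the class of $Z$. Then $C^+$ is a surface ring dominating
$C$. If $J$ is an ideal of $C$ containing $x$ and $y$, and if
$\eta\in C\setminus J$, then $\eta z\notin JC^+$.
\end{lemma}

\begin{proof}
The ring $C^\sharp$ is a surface ring, faithfully flat over $C$. The ring
$C^+$ is local and is finite free over $C^\sharp$, so it is Cohen--Macaulay
of dimension two. Solving the relation for $a$, we see that $C^+[1/x]$ is a
localization of $C[1/x][b,Z]$, which is normal. By symmetry, $C^+[1/y]$ is
normal as well. Since $x,y$ is a system of parameters of $C^+$, Serre's
criterion shows that $C^+$ is a normal domain. For the last statement,
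observe that $C^+/JC^+=(C^\sharp/JC^\sharp)[Z]/(Z^p)$, and that
$\eta\notin JC^\sharp$ by faithful flatness.
\end{proof}

\begin{theorem}\label{th:one}
For every prime $p$ there exist a normal local domain $A$ of characteristic
$p$ and dimension one, and a Galois extension of $\Frac A$, such that the
integral closure $B$ of $A$ in this extension admits a non-zero $B$--null
$A$--module. Moreover, there is a non-flat torsion-free $A$--module $M$ for
which $M\ot_AB$ is free.
\end{theorem}

\begin{proof}
We construct a chain of surface rings $(C_n,\mm_n)$, each dominating the
preceding one, with ideals $J_n\subseteq C_n$ and, for $n\geq1$, elements
$z_n\in C_n$. They will satisfy $J_n\subseteq J_{n+1}$ and
\begin{equation}\label{eq:survive}
\eta_n:=z_1\cdots z_n\notin J_n .
\end{equation}
Start with $C_0=\FF_p[X,Y]_{(X,Y)}$, $J_0=0$ and $\eta_0=1$.

Suppose that stage $n$ has been reached, and choose $q,c\in\mm_n$ with
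$q\neq0$. By Krull's intersection theorem, $\eta_n\notin J_n+\mm_n^e$ for
some $e$. Apply Lemma~\ref{le:modify} to obtain a surface ring $C_n'$ with
$c\in\sqrt{qC_n'}$. The homomorphism $C_n'\to C_n/\mm_n^e$ shows that
$\eta_n\notin J_nC_n'$. By Krull's theorem again, $C_n'$ has a system of
parameters $x,y$ such that $\eta_n$ does not lie in
$J=J_nC_n'+(x,y)$. Use these parameters in Lemma~\ref{le:adjoin}, and set
\[
C_{n+1}=(C_n')^+,\qquad J_{n+1}=JC_{n+1},\qquad z_{n+1}=z.
\]
Then \eqref{eq:survive} holds for $n+1$.

All rings $C_n$ are countable. By a diagonal enumeration we can therefore
arrange that, for every $n$, every pair $q,c\in\mm_n$ with $q\neq0$ is
chosen at some stage $n'\geq n$. The union $A=\bigcup_nC_n$ is a normal local
domain and is not a field. Its maximal ideal is the radical of each of its
non-zero proper principal ideals. Hence $\dim A=1$.

Put $I_n=J_nA$. If $\eta_n\in I_n$, then $\eta_n\in J_nC_l\subseteq J_l$ for
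some $l\geq n$. Since $\eta_n$ divides $\eta_l$, this contradicts
\eqref{eq:survive}. Thus $z_1\cdots z_n\notin I_n$ for all $n$. By
construction, each $z_n$ satisfies an equation $z_n^p=ax^p+by^p$ in $A$,
with non-zero $x,y\in I_n$. Let $B$ be the integral closure of $A$ in the
splitting field of all the corresponding polynomials $T^p+x^pT-b$. By
Lemma~\ref{le:root}, $z_n\in I_nB$. The two statements now follow from
Lemma~\ref{le:telescope} and Corollary~\ref{co:normal}.
\end{proof}

\begin{remark}
The parameters $x,y$ in this proof lie in high powers of the maximal ideal.
In mixed characteristic this conflicts with the condition $p\in x^{p-1}D$ of
Lemma~\ref{le:root}. We do not know whether Theorem~\ref{th:one} holds in
mixed characteristic.
\end{remark}

\section{Examples}

We conclude with some variations, which show that strong conditions on the
extension ring, or on the Frobenius map, do not restore descent.

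\subsection{A regular extension}

Take $V=\FF_p[x]_{(x)}$ in Section~\ref{se:two}, so that
$R=\kappa[x,y]_{(x,y)}$, and let $A$ be the ring \eqref{eq:A}. Put
\[
B=\kappa^{1/p}[x,y]_{(x,y)}.
\]
This is a noetherian regular local ring with $B^p\subseteq R$. There is a
homomorphism of $R$--algebras
\[
A\to B,\qquad z_i\mapsto a_i^{1/p}x+b_i^{1/p}y.
\]
Its kernel is a prime ideal lying over $0$ in the integral extension of
domains $R\subseteq A$, so it is injective. Propositions~\ref{pr:tower}
and~\ref{pr:syzygy} give the following.

\begin{corollary}
There is a two-dimensional regular local ring $B$ of characteristic $p$ with
a coherent factorial subring $A\supseteq B^p$, and a torsion-free
$A$--module $M$ of infinite flat dimension, such that $M\ot_AB$ is free.
\end{corollary}

Thus the noetherian hypothesis in the theorem of Ohi and Andr\'e cannot be
moved from $A$ to $B$, even when $A$ is normal and $\Spec B\to\Spec A$ is a
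homeomorphism.

\subsection{The Frobenius endomorphism}

Let $F^e_*A$ denote a ring $A$ of characteristic $p$, viewed as an
$A$--algebra through the $e$--th power of Frobenius. Over a noetherian local
ring, the vanishing of $\Tor_i^A(N,F^e_*A)$ for all $i,e\geq1$ implies that
$N$ has finite flat dimension. This is due to Herzog \cite{He} for finitely
generated $N$, and to Dailey, Iyengar and Marley \cite{DIM} in general.

In the ring $A$ of the previous example, Frobenius sends $z_i$ to
$a_ix^p+b_iy^p$, which belongs to $\mm\cdot F_*A$. From
Proposition~\ref{pr:tower} and Proposition~\ref{pr:syzygy}~(i) we deduce:

\begin{corollary}
There is a two-dimensional coherent local factorial domain $A$ of
characteristic $p$, and an $A$--module $N$ of infinite flat dimension, such
that $\Tor_i^A(N,F^e_*A)=0$ for all $i\geq0$ and $e\geq1$.
\end{corollary}

\subsection{Perfect domains}

The last two examples rely on the non-purity of Frobenius. Descent can also
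fail when Frobenius is bijective. We start from a classical modular
representation of $\ZZ/p\ZZ$, whose invariants are studied in \cite{Ri}.

\begin{theorem}\label{th:perfect}
Let $B$ be the perfection of a polynomial ring over $\FF_p$ in countably
infinitely many variables. There is an action of
$G=(\ZZ/p\ZZ)^{(\mathbb N)}$ on $B$ such that $A=B^G$ is a perfect normal
domain, $B$ is integral over $A$, and there is a $B$--null $A$--module of
infinite flat dimension. Hence there is a non-flat torsion-free $A$--module
$M$ for which $M\ot_AB$ is free.
\end{theorem}

\begin{proof}
Let $S$ be the perfection of $\FF_p[x,y,\alpha,\beta]$. Let $\sigma$ be the
automorphism of order $p$ that fixes $x$ and $y$ and satisfies
\[
\sigma(\alpha)=\alpha+y,\qquad\sigma(\beta)=\beta-x.
\]
The ring of invariants $T=S^\sigma$ contains $z=\alpha x+\beta y$.

The sequence $x,y$ is regular in $S$. It is regular in $T$ as well, because
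$xS\cap T=xT$. We claim that $z\notin(x,y)T$. Otherwise
$z=\alpha'x+\beta'y$ with $\alpha',\beta'\in T$, and then
$\alpha-\alpha'=wy$ for some $w\in S$. Applying $\sigma$, we find
$\sigma(w)=w+1$. This is impossible, since evaluation at the origin is a
$\sigma$--invariant homomorphism $S\to\FF_p$.

Now put $B=S^\infty$, with $G$ acting factor by factor. Its ring of
invariants is $A=T^\infty$, because tensor products over a field preserve
kernels. Every element of $B$ has a finite orbit, so $B$ is integral over
$A$. As the ring of invariants of a perfect normal domain, $A$ is a perfect
normal domain.

Write $x_n,y_n,z_n$ for the copies of $x,y,z$ in the $n$--th factor, and let
$I_n=(x_1,y_1,\ldots,x_n,y_n)A$. Then $z_n\in I_nB$. The class of
$z_1\cdots z_n$ in $A/I_n=(T/(x,y))^{\ot n}\ot T^{>n}$ is a tensor product
of non-zero elements, so it is non-zero. By Lemma~\ref{le:telescope}, the
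telescope $N$ is $B$--null and the image of $1$ in $N$ is non-zero. This
image is annihilated by every $I_n$, and $I_n$ is generated by a regular
sequence of length $2n$. By \eqref{eq:koszul},
$\Tor_{2n}^A(A/I_n,N)\neq0$ for all $n$. The last statement follows from
Proposition~\ref{pr:syzygy}.
\end{proof}

\subsection{Characteristic zero}

By Proposition~\ref{pr:positive}, there are no normal counterexamples
containing $\QQ$. Without normality, descent already fails for a coherent
local domain of dimension one. Let $\ell_0,\ell_1,\ldots$ be the prime
numbers, put $K=\QQ(\sqrt{\ell_0},\sqrt{\ell_1},\ldots)$, and consider the
root tower
\[
A=\QQ[x]_{(x)}[Z_0,Z_1,\ldots]/(Z_i^2-\ell_ix^2\mid i\geq0).
\]
It embeds in $A[1/x]=K(x)$, with $z_i=\sqrt{\ell_i}\,x$. The discrete
valuation ring $B=K[x]_{(x)}=K\ot_\QQ\QQ[x]_{(x)}$ is the normalization of
$A$, and every $z_i$ lies in $xB$. By Propositions~\ref{pr:tower}
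and~\ref{pr:syzygy}, there is a torsion-free $A$--module of infinite flat
dimension that becomes free over $B$.

\end{document}
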